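\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\Ga}{\Gamma}
\newcommand{\ddc}{dd^c}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Unb}{Unb}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Num}{\operatorname{N}^1}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}
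\newtheorem{qst}[prop]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{Minimal singularities of nef line bundles and non-analytic polar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study metrics with minimal singularities on nef and big line bundles over
complex projective manifolds. First, we show that the singular set of such a
metric need not be analytic: neither its polar set nor its unbounded locus is,
in general, a countable union of analytic sets. Second, we prove that the
minimal singularities of any pseudoeffective $\R$-divisor class are
reproduced, along a subvariety, by those of a nef and big line bundle. The
first result follows from the second, applied to a one-parameter family of
rational surfaces on which a Cremona transformation acts by an irrational
rotation.
\end{abstract}

\maketitle

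\section*{Introduction}

A fundamental theorem of Siu~\cite{Siu74} says that the set where a
plurisubharmonic (psh) function has positive Lelong number is a countable
union of analytic sets. No such statement holds for the set where a general
psh function equals $-\infty$. One may hope for more when the function is
canonically attached to algebraic data.

Let $X$ be a smooth complex projective variety, and $L$ a pseudoeffective
line bundle on $X$. As observed by Demailly, Peternell and
Schneider~\cite{DPS01}, among the semipositive singular metrics on $L$ there
is one with \emph{minimal singularities}. Its potential $V_L$ with respect to
a smooth metric is well defined up to a bounded function, so the \emph{polar
set} and the \emph{unbounded locus}
\[
  \Pol(L):=\{V_L=-\infty\}\subset
  \Unb(L):=\{x\in X\mid V_L\text{ is unbounded near }x\}
\]
depend only on the numerical class of $L$.

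Assume now that $L$ is nef and big. Both sets are then contained in the
augmented base locus of $L$, a strict algebraic subset that is described by
intersection numbers~\cite{Nak00,CT15}, and all Lelong numbers of $V_L$
vanish~\cite{Bou04}. Nevertheless, $\Pol(L)$ can be nonempty. This was shown
in~\cite[Example~5.4]{BEGZ10}, starting from the nef line bundle on Serre's
ruled surface studied in~\cite[Example~1.7]{DPS94}; see
also~\cite{FT18} and the survey~\cite{Tos23}. Explicit formulas for minimal
singularities were obtained by Koike~\cite{Koi15} for toric bundles over
complex tori, and by Hosono and Koike~\cite{HK20} in the presence of a
holomorphic tubular neighborhood. In all these examples the polar set is
algebraic.

This raises the question of whether the singular set of $V_L$ is always
analytic, or at least a countable union of analytic sets as in Siu's theorem.
We have not found it recorded as a conjecture, and we know of no earlier
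answer. Our first main result settles it in the negative, for both notions of
singular set.

\begin{thmA}
There exist a smooth complex projective variety $X$ and a nef and big line
bundle $L$ on $X$ such that $\Pol(L)$ is not closed, and neither $\Pol(L)$ nor
$\Unb(L)$ is a countable union of locally closed analytic subsets of $X$.

More precisely, there exist a smooth locally closed subvariety $Y\subset X$
and a morphism $f\colon Y\to\P^1$ such that:
\begin{itemize}
\item[(i)] $f(\Unb(L)\cap Y)$ is the circle $\P^1(\R)$;
\item[(ii)] $f(\Pol(L)\cap Y)$ is an uncountable dense subset of $\P^1(\R)$,
of logarithmic capacity zero.
\end{itemize}
\end{thmA}

By~\cite{BEGZ10}, the solution in $c_1(L)$ of a Monge--Amp\`ere equation whose
right-hand side is a smooth volume form has minimal singularities. Theorem~A
thus also describes the singular set of this solution.

Minimal singularities make sense for any pseudoeffective real class
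$\theta\in\Num(Z)$ on a smooth projective variety $Z$. It is much easier to
produce poles in this generality, since $V_\theta\equiv-\infty$ on any curve
where $\theta$ has negative degree. Further, irrational classes can be
eigenvectors of birational maps, and Lesieutre~\cite{Les14} used this to find
a pseudoeffective class that is negative on infinitely many curves with
Zariski dense union. Neither mechanism is directly available for a nef and big
line bundle. Our second main result shows that the resulting singularities
occur all the same.

\begin{thmB}
Let $Z$ be a smooth complex projective variety, and $\theta\in\Num(Z)$ any
pseudoeffective real class. Then there exist a smooth projective variety $X$,
a nef and big line bundle $L$ on $X$, a smooth locally closed subvariety
$Y\subset X$, and a smooth surjective morphism $p\colon Y\to Z$ such that
\[
  V_L|_Y=V_\theta\circ p+O(1)
\]
locally on $Y$. Further,
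\[
  \Pol(L)\cap Y=p^{-1}(\Pol(\theta))
  \quad\text{and}\quad
  \Unb(L)\cap Y=p^{-1}(\Unb(\theta)).
\]
\end{thmB}

Let us describe the proof of Theorem~B. The variety $X$ is obtained by taking
three successive projective bundles, in the tradition of
Cutkosky~\cite{Cut86}. Before each of the first two, we multiply the base by
an auxiliary variety containing curves along which the vector bundle is flat,
with non-unitary holonomy. By the maximum principle, every semipositive metric
is invariant under this holonomy.

In the first step, the curves are nodal and rational, and the holonomy is
diagonal. Its eigenvalues are free parameters, and they select the real
coefficients of $\theta$. The role of non-unitary holonomy along nodal curves
goes back to Ueda~\cite{Ued91} and Koike~\cite{Koi17}. This step replaces
$\theta$ by a pseudoeffective line bundle $M$.

In the second step, the curves are elliptic, and the holonomy is unipotent, as
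in~\cite{DPS94}. We write $M^{-1}$ as the cokernel of a map between sums of
anti-ample line bundles, and turn the relations into holonomy. The resulting
line bundle is nef, but along a subvariety its metrics are forced to come from
$M$. This is similar in spirit to Winkelmann's realization of the ring of
functions on a quasi-affine variety as a ring of invariants~\cite{Win03}. The
third step, which achieves bigness, is the construction
of~\cite[Example~5.4]{BEGZ10}.

\smallskip
To prove Theorem~A, it then suffices to find a real class with the analogous
properties. Having many poles is not enough, as we also need to know where
$V_\theta$ is bounded. Following McMullen~\cite{McM07}, we blow up $\P^2$ at
ten points on a cuspidal cubic, where the Cremona action on configurations is
linear. A pair of complex conjugate eigenvectors spans a family of surfaces
parametrized by $\P^1$, on which the action is an irrational rotation. As
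in~\cite{Les14}, the leading eigenclass fails to be nef for countably many
parameters. In our family, these are dense in $\P^1(\R)$. On the other hand,
the orbit of a non-real parameter stays away from $\P^1(\R)$, and this gives
the required lower bound, see Theorem~\ref{thm:circle}.

We have made no attempt to minimize the dimension of $X$, which is large in
our construction.

\subsection*{Structure of the paper}
In~\S\ref{sec:prelim} we collect basic facts on minimal singularities.
Theorem~B is proved in~\S\ref{sec:real} and~\S\ref{sec:nef}. The family of
rational surfaces is introduced in~\S\ref{sec:cremona}, and the singularities
of its eigenclass are studied in~\S\ref{sec:circle}. In~\S\ref{sec:exam} we
prove Theorem~A and discuss some complements.

\subsection*{Notation and conventions}
We work over $\C$, and topological terms refer to the Euclidean topology unless
stated otherwise. We write $\Num(Z)$ for the real N\'eron--Severi space,
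viewed inside $H^{1,1}(Z,\R)$, and \emph{psef} for `pseudoeffective'. The
projective bundle $\P(\cV)$ parametrizes \emph{lines} in $\cV$. We normalize
$\ddc$ so that $\ddc\log|z|=\delta_0$ on $\C$.

%
%
\section{Preliminaries}\label{sec:prelim}
In this section, $Z$ denotes a smooth projective variety. We
use~\cite{Dem,BEGZ10} as references.

\subsection{Minimal singularities}
Let $\theta$ be a smooth closed real $(1,1)$-form on $Z$. A quasi-psh function
$\f\not\equiv-\infty$ is \emph{$\theta$-psh} if $\theta+\ddc\f\ge0$. Such
functions exist exactly when the class of $\theta$ is psef, and
\[
  V_\theta:=\sup\{\f\mid\f\text{ is $\theta$-psh},\ \f\le0\}
\]
is then $\theta$-psh. Any $\theta$-psh function satisfies
$\f\le V_\theta+O(1)$. Up to a bounded function, $V_\theta$ depends only on
the class of $\theta$, which we denote by the same letter. The sets
$\Pol(\theta)$ and $\Unb(\theta)$ are defined as in the introduction. The
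first is a $G_\delta$ set, and the second is closed.

We will repeatedly use that an inequality between quasi-psh functions holds
everywhere as soon as it holds almost everywhere. We also note:

\begin{lem}\label{lem:negative}
If $C\subset Z$ is an irreducible curve with $\theta\cdot C<0$, then every
$\theta$-psh function is identically $-\infty$ on $C$.
\end{lem}
\begin{proof}
Otherwise, $\theta+\ddc\f$ would induce a positive measure of mass
$\theta\cdot C$ on the normalization of $C$.
\end{proof}

\subsection{Log-homogeneous functions}\label{sec:homog}
Let $\cV$ be a vector bundle on $Z$, and set $L:=\cO_{\P(\cV)}(1)$. By
definition, $L$ is nef if and only if the dual bundle $\cV^\vee$ is nef. A
function $u$ on the total space of $\cV$ is \emph{log-homogeneous} if
$u(tv)=u(v)+\log|t|$ for $t\in\C^\times$.

Pick a smooth Hermitian metric on $\cV$, and represent $c_1(L)$ by the induced
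curvature form. The formula
\[
  u(v)=\f([v])+\log|v|
\]
then identifies the psh functions $\f$ for this form with the log-homogeneous
psh functions $u$ on $\cV$. We write $u_L$ for the function corresponding to
$V_L$. Thus $u_L\le\log|\cdot|$, and $u\le u_L+O(1)$ for every log-homogeneous
psh function $u$. In particular, a psef line bundle $M$ on $Z$ gives rise to a
function $u_M$ on the total space of $M^{-1}$.

The following form of Liouville's theorem will turn invariance under a
discrete group into invariance under a complex one.

\begin{lem}\label{lem:liouville}
Let $u$ be a subharmonic function on $\C$, possibly identically $-\infty$,
such that $u(\zeta+1)=u(\zeta)$ and $u(\zeta)\le\log^+|\zeta|+O(1)$. Then $u$
is constant.
\end{lem}
\begin{proof}
If $u\not\equiv-\infty$, the measure $\ddc u$ is periodic and of finite mass,
and hence zero. A harmonic function with a logarithmic upper bound is constant.
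\end{proof}

\subsection{Realizations}
We will use the following terminology.

\begin{defi}\label{defi:realize}
Let $\theta$ and $\eta$ be psef classes on smooth projective varieties $Z$ and
$X$. We say that $\eta$ \emph{realizes} $\theta$ if there exist a morphism
$p\colon X\to Z$ and a smooth locally closed subvariety $Y\subset X$ such that
$p|_Y$ is smooth and surjective, and:
\begin{itemize}
\item[(R1)] $V_\eta\ge V_\theta\circ p+O(1)$ on a neighborhood in $X$ of each
point of $Y$;
\item[(R2)] $V_\eta\le V_\theta\circ p+O(1)$ locally on $Y$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:realize}
Realization is a transitive relation. Further, in the above notation,
\[
  \Pol(\eta)\cap Y=p^{-1}(\Pol(\theta))\cap Y
  \quad\text{and}\quad
  \Unb(\eta)\cap Y=p^{-1}(\Unb(\theta))\cap Y.
\]
\end{lem}
\begin{proof}
If $\eta'$ realizes $\eta$ by means of $(p',Y')$, then it realizes $\theta$ by
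means of $(p\circ p',Y'\cap p'^{-1}(Y))$. The first equality is clear. For the
second one, pick $y\in Y$. If $V_\theta$ is bounded near $p(y)$, then $V_\eta$
is bounded near $y$, by~(R1). The converse follows from~(R2), since $p|_Y$ is
open.
\end{proof}

%
%
\section{From real classes to line bundles}\label{sec:real}
In this section we show that any psef real class is realized by a psef line
bundle.

\subsection{Holonomy along a nodal curve}
Let $\Ga$ be a rational curve with a single node $o$, and
$\nu\colon\P^1\to\Ga$ its normalization, with $\nu(0)=\nu(\infty)=o$. If $P$
is a line bundle of degree zero on $\Ga$, then $\nu^\star P^{-1}$ is trivial.
The values at $0$ and $\infty$ of any of its sections $v$ both lie in
$P_o^{-1}$, and satisfy
\[
  v(\infty)=q(P)\,v(0)
\]
for a constant $q(P)$. This defines an isomorphism
$q\colon\Pic^0(\Ga)\to\C^\times$.

\begin{lem}\label{lem:germ}
Assume that $\Ga$ lies on a smooth surface $S$, with $\Ga^2<0$. If a line
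bundle defined near $\Ga$ is trivial on $\Ga$, then it is trivial near $\Ga$.
\end{lem}
\begin{proof}
By Grauert's criterion, there is a contraction $\mu\colon S\to S'$ of $\Ga$ to
a point of a normal analytic surface~\cite{Gra62}. Since the dualizing sheaf
of $\Ga$ is trivial, $H^1(\Ga,\cO_\Ga(-k\Ga))=0$ for $k\ge1$, and hence
$H^1(\cO_{k\Ga})\simeq H^1(\cO_\Ga)$. As $R^1\mu_\star\cO_S$ has finite length,
the theorem on formal functions (see~\cite[\S I.8]{BHPV}) gives
\[
  \varinjlim_U H^1(U,\cO_U)\simeq H^1(\Ga,\cO_\Ga),
\]
where $U$ ranges over the neighborhoods of $\Ga$. We also have
$\varinjlim_U H^i(U,\Z)\simeq H^i(\Ga,\Z)$ for all $i$. Comparing the
exponential sequences, we see that $\varinjlim_U\Pic(U)\to\Pic(\Ga)$ is
injective.
\end{proof}

\begin{lem}\label{lem:nodal}
For any $a,b\in\R_{>0}$, there exist a smooth projective surface
$S\supset\Ga$ and line bundles $P,Q$ on $S$, of degree zero on $\Ga$, such
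that:
\begin{itemize}
\item[(i)] $q(P)=e^{-b}$ and $q(Q)=e^{a}$;
\item[(ii)] the class $\eta:=a\,c_1(P)+b\,c_1(Q)$ is psef, and $V_\eta$ is
bounded.
\end{itemize}
\end{lem}
\begin{proof}
View $\Ga$ as a plane cubic. Let $S$ be the blowup of $\P^2$ at eleven
distinct smooth points $x_1,\dots,x_{11}$ of $\Ga$, with exceptional curves
$E_i$, and let $H$ be the pullback of a line. We identify $\Ga$ with its
strict transform, so that $\Ga^2=-2$, and set
\[
  P:=\cO_S(\Ga+H-E_1),\qquad Q:=\cO_S(\Ga+H-E_2).
\]
Their restrictions to $\Ga$ are $\cO_\Ga(4H-x_1-\sum_ix_i)$ and
$\cO_\Ga(4H-x_2-\sum_ix_i)$, which have degree zero. In terms of the group law
on $\Ga\setminus\{o\}\simeq\C^\times$, condition~(i) prescribes the ratio
$x_1/x_2\ne1$, and then the product $x_3\cdots x_{11}$. It can thus be met
with distinct points.

Let $(n_{jk})$ be an integral \v{C}ech cocycle near $\Ga$ that generates
$H^1(\Ga,\Z)$, and let $F_t$, $t\in\R$, be the flat line bundle with
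transition functions $e^{tn_{jk}}$. After changing the sign of the cocycle if
necessary, $q(F_t)=e^t$. By Lemma~\ref{lem:germ}, we have $P\simeq F_{-b}$ and
$Q\simeq F_a$ near $\Ga$. Writing $n_{jk}=g_j-g_k$ with $g_j$ smooth and real
valued, we get metrics on the $F_t$ whose curvature is linear in $t$. It
follows that $\eta$ has a smooth representative that vanishes on a
neighborhood $U$ of $\Ga$.

We conclude by gluing, as in~\cite{Bru10}. Since $|H-E_1|$ and $|H-E_2|$ are
basepoint free, there is an $\eta$-psh function $\psi$ that differs from
$(a+b)\log|s_\Ga|$ by a smooth function, where $s_\Ga$ is the canonical
section of $\cO_S(\Ga)$. For $C\gg1$ we have $\{\psi\le-C\}\subset U$, and
$\max\{\psi,-C\}$ is then a bounded $\eta$-psh function.
\end{proof}

\subsection{Selecting real coefficients}

\begin{prop}\label{prop:real}
Any psef class $\theta\in\Num(Z)$ on a smooth projective variety is realized
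by a psef line bundle.
\end{prop}
\begin{proof}
Write $\theta$ as a convex combination of lattice points,
\[
  \theta=\sum_{i=0}^ra_i\,c_1(D_i),\qquad a_i>0,\quad\sum_ia_i=1,
\]
where the $D_i$ are line bundles on $Z$. For $1\le i\le r$, apply
Lemma~\ref{lem:nodal} with $(a,b)=(a_0,a_i)$, to get $S_i\supset\Ga_i\ni o_i$
and $P_i,Q_i$. On $S:=\prod_iS_i$, consider the point $o:=(o_i)$ and the line
bundles
\[
  R_0:=P_1\otimes\dots\otimes P_r,\qquad R_i:=Q_i\quad(1\le i\le r),
\]
where pullbacks are omitted from the notation. Set
\[
  \cV:=\bigoplus_{i=0}^r(D_i\otimes R_i)^{-1}\ \text{ on }Z\times S,
  \qquad X:=\P(\cV),\qquad L:=\cO_X(1).
\]
Let $p\colon X\to Z$ be the projection, and let $Y\subset X$ be the set of
points $[v_0:\dots:v_r]$ over $Z\times\{o\}$ with $v_i\ne0$ for all $i$. Then
$p|_Y$ is smooth and surjective. We fix smooth metrics on the $D_i$ and $R_i$,
and represent all classes by the corresponding combinations of curvature forms.

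We have $\sum_{i\ge0}a_ic_1(R_i)=\sum_{i\ge1}(a_0c_1(P_i)+a_ic_1(Q_i))$. By
Lemma~\ref{lem:nodal}~(ii), this form admits a bounded psh function $\chi$ on
$S$. Then
\[
  v\mapsto\sum_{i=0}^ra_i\log|v_i|+V_\theta+\chi
\]
is a log-homogeneous psh function on $\cV$. This shows that $L$ is psef, and
proves~(R1).

We turn to~(R2). Pick $z\in Z$, $v\in\cV_{(z,o)}$ and $1\le i\le r$. Map
$\P^1$ to $Z\times S$ using the normalization of $\Ga_i$, all other
coordinates being those of $(z,o)$. The pullback of $\cV$ is trivial, so $v$
is the value at $0$ of a global section. Along this section, $u_L$ is
constant (possibly $-\infty$), by the maximum principle. Evaluating at
$\infty$ gives $u_L(g_i^1v)=u_L(v)$, where we denote by $g_i^\zeta$,
$\zeta\in\C$, the map that multiplies $v_0$ by $e^{-a_i\zeta}$ and $v_i$ by
$e^{a_0\zeta}$, and fixes the other components.

The subharmonic function $\zeta\mapsto u_L(g_i^\zeta v)$ is therefore
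$1$-periodic. It is bounded above on the strip
$0\le\operatorname{Re}\zeta\le1$, hence on $\C$, and so it is constant. Now
the groups $(g_i^\zeta)$ generate the group of diagonal matrices
$(e^{\zeta_0},\dots,e^{\zeta_r})$ with $\sum_ia_i\zeta_i=0$. Together with
log-homogeneity, this yields
\[
  u_L(e^{\zeta_0}v_0,\dots,e^{\zeta_r}v_r)
  =u_L(v)+\sum_ia_i\operatorname{Re}\zeta_i
\]
for all $\zeta\in\C^{r+1}$. For $[v]\in Y$ we can thus write
\[
  u_L(v)=\sum_ia_i\log|v_i|+\f(z)
\]
for a function $\f$ on $Z$. Taking for the $v_i$ local nonvanishing
holomorphic sections, we see that $\f$ is $\theta$-psh; it is not identically
$-\infty$, by~(R1). Hence $\f\le V_\theta+O(1)$, which proves~(R2).
\end{proof}

%
%
\section{From pseudoeffective to nef and big line bundles}\label{sec:nef}
We now fix a psef line bundle $M$ on a smooth projective variety $Z$.

\subsection{Unipotent holonomy}
The next result is the main step in the proof of Theorem~B.

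\begin{prop}\label{prop:nef}
The class $c_1(M)$ is realized by a nef line bundle.
\end{prop}
\begin{proof}
Pick an ample line bundle $N$ such that $N\otimes M^{-1}$ is globally
generated. We get an exact sequence of vector bundles
\[
  0\to\cK\to\cE\xrightarrow{\ \varepsilon\ }M^{-1}\to0,
  \qquad\cE:=(N^{-1})^{\oplus m}.
\]
Next pick an ample line bundle $A$ such that $\cK\otimes A$ is generated by
global sections $\beta_1,\dots,\beta_k$, which we view as maps
$\beta_j\colon A^{-1}\to\cK\subset\cE$.

Let the lattice $\Lambda:=\Z[i]^k$ act on $\C^k\times(A^{-1}\oplus\cE)$ by
\[
  n\cdot(y,c,e):=\Bigl(y+n,\ c,\ e+\sum_j\bar n_j\beta_j(c)\Bigr).
\]
The quotient is a holomorphic vector bundle $\cV$ on the projective variety
$(\C^k/\Lambda)\times Z$, and it sits in an exact sequence
\[
  0\to\cE\to\cV\to A^{-1}\to0.
\]
Thus $\cV^\vee$ is an extension of nef vector bundles, and is hence
nef~\cite[Theorem~6.2.12]{Laz04}. In other words, $L:=\cO(1)$ is nef on the
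smooth projective variety $X:=\P(\cV)$. Let $p\colon X\to Z$ be the
projection, and set
\[
  Y:=\{y=0,\ c=0,\ \varepsilon(e)\ne0\}\subset X.
\]
This is a bundle of affine spaces over $Z$.

Since $\varepsilon\circ\beta_j=0$, the map $(y,c,e)\mapsto\varepsilon(e)$
descends to a surjection $\cV\to M^{-1}$. Thus $u_M\circ\varepsilon$ is a
log-homogeneous psh function on $\cV$, and
$u_L\ge u_M\circ\varepsilon+O(1)$. This proves~(R1).

To prove~(R2), denote by $u$ the lift of $u_L$ to
$\C^k\times(A^{-1}\oplus\cE)$. Given metrics on $A$ and $\cE$, the expression
$|c|+|e-\sum_j\bar y_j\beta_j(c)|$ is $\Lambda$-invariant, and defines a
continuous norm on $\cV$. Hence
\[
  u(y,c,e)\le\log\Bigl(|c|+\bigl|e-\sum_j\bar y_j\beta_j(c)\bigr|\Bigr)+O(1).
\]
For any $n\in\Lambda$ and any $(y,c,e)$, the function
\[
  \zeta\mapsto u\Bigl(y+\zeta n,\ c,\ e+\zeta\sum_j\bar n_j\beta_j(c)\Bigr)
\]
therefore satisfies the assumptions of Lemma~\ref{lem:liouville}, and is
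constant. Apply this to $n=\delta_j$ and $n=i\delta_j$, where $(\delta_j)$ is
the standard basis of $\C^k$. We find that $u$ is unchanged when $(y,e)$ is
translated by a complex multiple of $(\delta_j,\beta_j(c))$ or of
$(\delta_j,-\beta_j(c))$, and hence also of $(0,\beta_j(c))$. When $c\ne0$,
the vectors $\beta_j(c)$ span the fiber of $\cK$. We conclude that
\begin{equation}\label{equ:invariance}
  u(y,c,e+\kappa)=u(y,c,e)\quad\text{for }\kappa\in\cK,
\end{equation}
provided $c\ne0$.

Now both sides of~\eqref{equ:invariance} are psh functions on the manifold
$\C^k\times(A^{-1}\oplus\cE\oplus\cK)$. Since they agree almost everywhere,
\eqref{equ:invariance} also holds when $c=0$. As a result,
$u(0,0,e)=u'(\varepsilon(e))$ for a log-homogeneous function $u'$ on
$M^{-1}$. It is not identically $-\infty$, by~(R1), and it is psh, as one sees
by using local holomorphic splittings of $\varepsilon$. Thus $u'\le u_M+O(1)$,
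which proves~(R2).
\end{proof}

\subsection{Bigness}
The last step is the construction of~\cite[Example~5.4]{BEGZ10}.

\begin{lem}\label{lem:big}
If $M$ is nef, then $c_1(M)$ is realized by a nef and big line bundle.
\end{lem}
\begin{proof}
Pick an ample line bundle $A$ on $Z$, and set $X:=\P(M^{-1}\oplus A^{-1})$,
$L:=\cO_X(1)$ and $Y:=\P(M^{-1})\simeq Z$. Then $L$ is nef, and it is big
since $L^{n+1}=\sum_{j=0}^nM^j\cdot A^{n-j}>0$, where $n=\dim Z$. The function
$(v_0,v_1)\mapsto u_M(v_0)$ is log-homogeneous and psh, which gives~(R1).
Finally, (R2) holds because $L|_Y\simeq M$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Apply in turn Proposition~\ref{prop:real}, Proposition~\ref{prop:nef} and
Lemma~\ref{lem:big}. By Lemma~\ref{lem:realize}, the resulting nef and big
line bundle realizes $\theta$, and has the stated properties.
\end{proof}

%
%
\section{A family of rational surfaces}\label{sec:cremona}
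The material in~\S\ref{sec:cubic} and~\S\ref{sec:eigen} is known, see in
particular~\cite{McM07}. We include the computations, as we need them in
families.

\subsection{Ten points on a cuspidal cubic}\label{sec:cubic}
The map $\gamma(t):=(1,t,t^3)$, $t\in\C$, parametrizes the smooth locus of a
cuspidal cubic in $\P^2$, and three of its points are collinear if and only if
their parameters add up to zero. For $s\in\C^{10}$ with distinct entries,
denote by $S_s$ the blowup of $\P^2$ at the points $\gamma(s_i)$. The strict
transform $D\subset S_s$ of the cubic is an anticanonical divisor.

We identify $\Pic(S_s)$ with the lattice $I:=\Z h\oplus\bigoplus_i\Z e_i$, of
signature $(1,10)$, and write $K=-3h+\sum_ie_i$. For
$x=dh-\sum_im_ie_i\in K^\perp$, set
\[
  \rho_s(x):=\sum_im_is_i.
\]
Up to sign, this is the restriction map $K^\perp\to\Pic^0(D)\simeq\C$. The
pairing $\rho$ identifies $\C^{10}$ with the dual of $K^\perp\otimes\C$.

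Set $\sigma:=s_1+s_2+s_3$, and define $s'\in\C^{10}$ and a linear map $T$ by
\[
  s'_i:=
  \begin{cases}
    s_i-\tfrac23\sigma&\text{if }i\le3,\\
    s_i+\tfrac13\sigma&\text{if }i\ge4,
  \end{cases}
  \qquad Ts:=(s'_2,\dots,s'_{10},s'_1).
\]
Set also $\alpha:=h-e_1-e_2-e_3$, so that $\alpha^2=-2$, $K\cdot\alpha=0$ and
$\rho_s(\alpha)=\sigma$. Let $w$ be the isometry of $I$ given by the cyclic
permutation $e_i\mapsto e_{i+1}$, followed by the reflection
$x\mapsto x+(x\cdot\alpha)\alpha$.

\begin{lem}\label{lem:cremona}
If $s$ and $Ts$ both have distinct entries and $\sigma\ne0$, there is an
isomorphism $\Phi_s\colon S_s\to S_{Ts}$, depending algebraically on $s$, such
that $\Phi_s^\star=w$. Further,
\begin{equation}\label{equ:dual}
  \rho_s(wx)=\rho_{Ts}(x)\quad\text{for all }s\in\C^{10},\ x\in K^\perp.
\end{equation}
\end{lem}
\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$, let $\ell_i$ be the linear form on $\C^3$ such that
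\[
  \ell_i(\gamma(t))=(t-s_j)(t-s_k)(t+s_j+s_k),
\]
and define $\ell'_i$ in the same way from $s'$. Since
$s'_1+s'_2+s'_3=-\sigma\ne0$, both triples of forms are bases. The formulas
$\ell'_i\circ\Phi=\ell_j\ell_k$ thus define a quadratic Cremona transformation
$\Phi$, with base points $\gamma(s_i)$, $i\le3$, whose inverse has base points
$\gamma(s'_i)$, $i\le3$. We have
\[
  \ell_i'(\gamma(t+\tfrac13\sigma))=(t-s_i)(t+\sigma-s_j)(t+\sigma-s_k)
  =\frac{(\ell_j\ell_k)(\gamma(t))}{(t-s_1)(t-s_2)(t-s_3)}.
\]
Hence $\Phi$ preserves the cubic, and acts on it by the translation
$t\mapsto t+\frac13\sigma$. In particular, it maps $\gamma(s_i)$ to
$\gamma(s'_i)$ for $i\ge4$, and so lifts to an isomorphism $S_s\to S_{s'}$.
This acts on $I$ by the reflection in $\alpha$, and $\Phi_s$ is obtained by
relabeling the points. As translations act trivially on $\Pic^0(D)$, we
get~\eqref{equ:dual} for general $s$, and hence for all $s$.
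\end{proof}

\subsection{Eigenvalues}\label{sec:eigen}
The map $T$ is a rank one perturbation of a cyclic shift, and its
characteristic polynomial is
\begin{multline*}
  (t^{10}-1)-\frac{t^{10}-1}{t-1}+(2t^9+t^8+t^2+2t+3)\\
  =t^{10}+t^9-t^7-t^6-t^5-t^4-t^3+t+1.
\end{multline*}
This is Lehmer's polynomial. It is irreducible over $\mathbb{Q}$, and has two
real roots $\la>1>\la^{-1}>0$. The other eight lie on the unit circle, and are
not roots of unity. By~\eqref{equ:dual}, the eigenvalues of $w$ are these ten
numbers, together with the eigenvalue $1$ on $K$.

Let $\vt_\pm\in I_\R$ be eigenvectors of $w$ for $\la^{\pm1}$. They are
isotropic and orthogonal to $K$. We normalize them by $h\cdot\vt_\pm=1$, so
that $\vt_+\cdot\vt_->0$ and
\begin{equation}\label{equ:limit}
  \la^{-n}w^nx\to\frac{x\cdot\vt_-}{\vt_+\cdot\vt_-}\,\vt_+
  \quad\text{for }x\in I_\R.
\end{equation}
Since $\alpha=wh-h$, we have $\alpha\cdot\vt_\pm=\la^{\mp1}-1$. The classes
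$\alpha_n:=w^n\alpha$ therefore satisfy
\begin{equation}\label{equ:roots}
  \vt_+\cdot\alpha_n=\la^{-n}(\la^{-1}-1)<0
  \quad\text{and}\quad
  h\cdot\alpha_n\to+\infty.
\end{equation}

\subsection{An invariant line of configurations}\label{sec:family}
Pick a pair of non-real conjugate eigenvalues of $T$, and let
$\Pi\subset\R^{10}$ be the corresponding invariant plane, with basis
$(v_1,v_2)$. We identify $\P(\Pi\otimes\C)$ with $\P^1$ by means of
\[
  s(\tau):=\tau v_1+v_2.
\]
Then $T$ induces an elliptic element $g\in\mathrm{PSL}_2(\R)$ of infinite
order. In particular, $g$ preserves a round metric on $\P^1$, and acts on
$\P^1(\R)$ as an irrational rotation.

A nonzero rational linear form on $\C^{10}$ cannot vanish on $\Pi$, since it
would then vanish on all eigenvectors of $T$, by Galois conjugation. It thus
has exactly one zero in $\P^1$, and this zero lies in $\P^1(\R)$. We denote by
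$\tau_0$ the zero of $\sigma$, and set
\[
  U_0:=\{\tau\in\C\mid s(\tau)\text{ has distinct entries}\},\qquad
  U:=\bigl(U_0\cap g^{-1}(U_0)\bigr)\setminus\{\tau_0\}.
\]
By what precedes, $\Sigma:=\P^1\setminus U$ is a finite subset of $\P^1(\R)$.

Blow up $\P^2\times U_0$ along the ten sections $\gamma(s_i(\tau))$, and
compactify the result to a smooth projective threefold $Z$ with a morphism to
$\P^2\times\P^1$. Denote by $\pi\colon Z\to\P^1$ the projection, so that
$Z_\tau:=\pi^{-1}(\tau)=S_{s(\tau)}$ for $\tau\in U_0$.

For $c\in\C^\times$, the map $\operatorname{diag}(1,c,c^3)$ identifies $S_s$
with $S_{cs}$. Lemma~\ref{lem:cremona} therefore provides an isomorphism
\[
  \Phi\colon\pi^{-1}(U)\to\pi^{-1}(g(U))
\]
such that $\pi\circ\Phi=g\circ\pi$, and $\Phi^\star=w$ on each fiber.

%
%
\section{A class with singularities over a circle}\label{sec:circle}
We keep the notation of~\S\ref{sec:cremona}. Our goal is to prove:

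\begin{thm}\label{thm:circle}
There exists a psef class $\theta\in\Num(Z)$ such that:
\begin{itemize}
\item[(i)] $\pi(\Unb(\theta))=\P^1(\R)$;
\item[(ii)] $\pi(\Pol(\theta))$ is an uncountable dense subset of $\P^1(\R)$,
of logarithmic capacity zero.
\end{itemize}
\end{thm}

Choose line bundles $\cL_x$ on $Z$, additive in $x\in I$, that restrict to $x$
on $Z_\tau$ for $\tau\in U_0$. Endow them with smooth metrics, also additive
in $x$, and extend their curvature forms to a linear map
$I_\R\ni x\mapsto\om(x)$. We take for $\cL_h$ the pullback of
$\cO_{\P^2}(1)$ with its Fubini--Study metric, so that $\om(h)\ge0$.

\subsection{A lower bound}
The next result is a relative version of the usual construction of dynamical
Green currents, see e.g.~\cite{Can01}.

\begin{prop}\label{prop:lower}
There exist a psef class $\theta\in\Num(Z)$, whose restriction to $Z_\tau$ is
a positive multiple of $\vt_+$ for $\tau\in U_0$, and a quasi-subharmonic
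function $\psi$ on $\P^1$, locally bounded outside $\P^1(\R)$, such that
\[
  V_\theta\ge2\psi\circ\pi.
\]
\end{prop}
\begin{proof}
Let $d\le1$ be the chordal distance of a $g$-invariant round metric on $\P^1$,
and $\om_0$ its area form, of mass one. Each function $\log d(\cdot,b)$ is then
$\om_0$-subharmonic. Set
\[
  \chi:=1-\sum_{b\in\Sigma}\log d(\cdot,b)\ge1.
\]

For $x\in I$, the line bundle $\Phi^\star\cL_x\otimes\cL_{wx}^{-1}$ on
$\pi^{-1}(U)$ is trivial on each fiber. Since $\Pic(U)=0$, it admits a nowhere
vanishing algebraic section. Pick a resolution of the birational map $\Phi$
that is an isomorphism over $U$. There, this section becomes a rational
section of a line bundle with a smooth metric, and its divisor lies over
$\Sigma$. The logarithm of its norm is thus $O(\chi\circ\pi)$. Doing this for
a basis of $I$, we obtain smooth functions $u_x$ on $\pi^{-1}(U)$, linear in
$x\in I_\R$, such that
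\begin{equation}\label{equ:cocycle}
  \Phi^\star\om(x)=\om(wx)+\ddc u_x
  \quad\text{and}\quad
  |u_x|\le\|x\|\,\chi\circ\pi
\end{equation}
for a suitable norm on $I_\R$.

On the Zariski open set $\pi^{-1}(\bigcap_{k<n}g^{-k}(U))$, define
\[
  G_n:=\la^{-n}\sum_{k=0}^{n-1}u_{w^{n-1-k}h}\circ\Phi^k.
\]
Iterating~\eqref{equ:cocycle} yields
\[
  \om(\la^{-n}w^nh)+\ddc G_n=\la^{-n}(\Phi^n)^\star\om(h)\ge0.
\]
Since $\|w^jh\|=O(\la^j)$, we can further find $C>0$ such that
$|G_n|\le-\psi\circ\pi$ for all $n$, where
\[
  \psi:=-C\sum_{k\ge0}\la^{-k}\chi\circ g^k.
\]
As $g$ is an isometry preserving $\P^1(\R)\supset\Sigma$, we have
$d(g^k\tau,b)\ge d(\tau,\P^1(\R))$ for $b\in\Sigma$. Hence $\psi$ is locally
bounded outside $\P^1(\R)$. It is also $c\,\om_0$-subharmonic for some $c>0$,
being a decreasing limit of such functions.

Set $\theta_n:=\om(\la^{-n}w^nh)+c\,\pi^\star\om_0$ and
$\f_n:=G_n+\psi\circ\pi$. Then $\f_n$ is $\theta_n$-psh on a Zariski open set,
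where it satisfies $2\psi\circ\pi\le\f_n\le0$. It therefore extends to a
$\theta_n$-psh function on $Z$ with the same bounds. By~\eqref{equ:limit}, the
forms $\theta_n$ converge smoothly to
\[
  \theta:=(\vt_+\cdot\vt_-)^{-1}\om(\vt_+)+c\,\pi^\star\om_0.
\]
By compactness, a subsequence of $(\f_n)$ converges in $L^1$ to a $\theta$-psh
function $\f$ with $2\psi\circ\pi\le\f\le0$. The result follows.
\end{proof}

From now on, $\theta$ denotes this class. By Lemma~\ref{lem:negative}, we get:

\begin{cor}\label{cor:nef}
The class $\vt_+$ is nef on $Z_\tau$ for all $\tau\notin\P^1(\R)$.
\end{cor}

\subsection{Negative curves}
Let us say that an irreducible curve $C\subset Z$ is \emph{$\theta$-negative}
if $C\subset Z_\tau$ for some $\tau\in U_0$, and $\vt_+\cdot C<0$. Such a
curve is contained in $\Pol(\theta)$, and $\tau$ is necessarily real.

\begin{lem}\label{lem:dense}
The set of $\tau$ such that $Z_\tau$ contains a $\theta$-negative curve is
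dense in $\P^1(\R)$.
\end{lem}
\begin{proof}
The points $\tau_n:=g^{-n}(\tau_0)$, $n\gg1$, lie in $U_0$ and are dense in
$\P^1(\R)$. By~\eqref{equ:roots}, it suffices to show that $\alpha_n$ is
effective on $Z_{\tau_n}$ for $n\gg1$.

By~\eqref{equ:dual} we have $\rho_{s(\tau_n)}(\alpha_n)=0$, so $\alpha_n$ is
trivial on the anticanonical curve $D$. This gives an exact sequence
\[
  0\to\cO(\alpha_n+K)\to\cO(\alpha_n)\to\cO_D\to0.
\]
Since $h\cdot\alpha_n>0$, Serre duality shows that
$h^2(\alpha_n+K)=h^2(\alpha_n)=0$. Thus $h^1(\alpha_n)\ge h^1(\cO_D)=1$. On
the other hand, $\alpha_n^2=-2$ and $K\cdot\alpha_n=0$, so the Riemann--Roch
theorem gives $h^0(\alpha_n)=h^1(\alpha_n)\ge1$.
\end{proof}

\begin{lem}\label{lem:accumulate}
Let $z$ be a point on a $\theta$-negative curve $C$. Then any neighborhood of
$z$ meets $\theta$-negative curves in infinitely many fibers of $\pi$.
\end{lem}
\begin{proof}
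Set $\tau:=\pi(z)$. By Lemma~\ref{lem:dense}, we can find $\theta$-negative
curves $C_j\subset Z_{t_j}$, where the $t_j$ are distinct and tend to $\tau$.
Denote by $x_j\in I$ their classes, and set $d_j:=h\cdot x_j\ge0$. Since
$\vt_+\cdot K=0$, the curve $C_j$ is not the anticanonical curve $D$. Hence
$K\cdot x_j\le0$, and $x_j^2\ge-2$ by adjunction.

We claim that $d_j\to\infty$. Otherwise, the bound $x_j^2\ge-2$ would imply
that some class $x$ occurs infinitely often among the $x_j$. By
semicontinuity of $h^0$, this class would be effective on all fibers over
$U_0$, contradicting Corollary~\ref{cor:nef}.

After passing to a subsequence, $x_j/d_j$ thus converges to a class $\xi$ with
$h\cdot\xi=1$, $\xi^2\ge0$ and $\vt_+\cdot\xi\le0$. By the Hodge index
theorem, $\xi=\vt_+$. The currents $d_j^{-1}[C_j]$ on $Z$ have bounded mass,
and we may assume that they converge. Their limit is closed, positive, and
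supported in the smooth surface $Z_\tau$. By the support theorem, it is
induced by a closed positive $(1,1)$-current $R$ on $Z_\tau$. Testing against
the forms $\om(x)$ shows that the class of $R$ is $\vt_+$.

By Lemma~\ref{lem:negative}, the local potentials of $R$ are $-\infty$ along
$C$. In particular, $z$ lies in the support of $R$, so any neighborhood of $z$
meets $C_j$ for $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
By Proposition~\ref{prop:lower}, we have $\pi(\Unb(\theta))\subset\P^1(\R)$,
and $\pi(\Pol(\theta))$ is contained in $\{\psi=-\infty\}$, which has capacity
zero. By Lemma~\ref{lem:dense}, $\pi(\Pol(\theta))$ is dense in $\P^1(\R)$.
Since $\Unb(\theta)$ is compact and contains $\Pol(\theta)$, this proves~(i).

It remains to see that $\pi(\Pol(\theta))$ is uncountable. Let $F\subset Z$ be
the closure of the union of all $\theta$-negative curves. Then
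$\Pol(\theta)\cap F$ is a dense $G_\delta$ subset of the compact set $F$. On
the other hand, Lemma~\ref{lem:accumulate} shows that each $F\cap Z_\tau$ is
nowhere dense in $F$. By Baire's theorem, $\Pol(\theta)\cap F$ cannot be
contained in countably many fibers.
\end{proof}

%
%
\section{Examples of nef and big line bundles}\label{sec:exam}

\subsection{Proof of Theorem~A}
Apply Theorem~B to the class $\theta$ of Theorem~\ref{thm:circle}, and set
$f:=\pi\circ p\colon Y\to\P^1$. Since $p$ is surjective, we have
\[
  f(\Unb(L)\cap Y)=\pi(\Unb(\theta))
  \quad\text{and}\quad
  f(\Pol(L)\cap Y)=\pi(\Pol(\theta)),
\]
which proves~(i) and~(ii).

The image of $\Pol(\theta)$ under $\pi$ is a strict dense subset of
$\P^1(\R)$, so $\Pol(\theta)$ is not closed. As $p$ is open and surjective,
$\Pol(L)\cap Y$ is not closed in $Y$, and hence $\Pol(L)$ is not closed in
$X$.

Finally, suppose that $\Pol(L)$ or $\Unb(L)$ is a countable union of locally
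closed analytic sets. Its intersection with $Y$ is then a countable union of
connected complex manifolds. On each of them, $f$ is a holomorphic map with
values in $\P^1(\R)$, and hence is constant. The image under $f$ is therefore
countable, which contradicts~(i) or~(ii).\qed

\subsection{Complements}
Theorem~B is of interest even for very simple classes.

\begin{exam}
Let $E$ be the exceptional curve of the blowup of $\P^2$ at a point, and pick
any $a\in\R_{>0}$. The only closed positive current in the class $\theta$ of
$aE$ is $a[E]$, so $V_\theta=a\log|s_E|+O(1)$. Theorem~B thus yields a nef and
big line bundle $L$, and a germ of smooth algebraic curve with coordinate $t$,
along which
\[
  V_L=a\log|t|+O(1).
\]
In particular, every positive real number occurs as such an exponent, although
$V_L$ itself has zero Lelong numbers.
\end{exam}

\begin{rmk}
If $L$ is nef and big on a surface, then $\Pol(L)$ is algebraic. Indeed, it is
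contained in the finite union of the irreducible curves $C$ with $L\cdot C=0$,
see~\cite{Nak00}. On the normalization of such a curve, $L$ has degree zero,
so the pullback of $V_L$ is either smooth or identically $-\infty$.
\end{rmk}

This leaves open:

\begin{qst}
Is the polar set of a nef and big line bundle on a threefold always algebraic?
\end{qst}

\end{document}
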